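# A SHORT PROOF OF THE TILTED APPROXIMATION TO EULER CHARACTERISTIC DENSITIES OF CENTRAL LIMIT RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

The expected Euler characteristic (EC) of an excursion set is a standard tool for thresholding a field of test statistics, and it is assembled from functions $\rho_k(u)$ called EC densities. For a stationary normalized sum of $n$ i.i.d. non-Gaussian fields, Chamandy, Worsley, Taylor and Gosselin approximated $\rho_k(u)$ by an exponentially tilted version of the Gaussian formula, at thresholds $u\sim cn^{1/2-\alpha}$ with $1/4<\alpha\le 1/2$. We give a short proof of their theorem which uses no Edgeworth expansion and no tilted conditional moments. Stationarity forces the gradient to have mean zero under the tilt, and one Fourier estimate then reduces the problem to the Gaussian case. The same argument shows that their three approximations coincide, that the relative error is $O(n^{-\alpha})$, and that every $0<\alpha\le1/2$ is allowed. At a fixed threshold where the Hermite factor vanishes, the error must be read as an absolute one. The $\chi^2_n$ field shows that neither the rate nor this proviso can be improved.

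*AMS subject classifications.* Primary 60G60, 62E20; secondary 60F10, 62M40.

*Key words and phrases.* Excursion set, exponential tilting, local limit theorem, stationary field.

**1. Introduction.** In brain imaging, cosmology and the study of perception, evidence for a signal often takes the form of a high peak in a smooth random image. The significance of the peak is commonly judged through the expected Euler characteristic (EC) of the region where the image exceeds a threshold [2, 13]. For Gaussian noise this expectation is known exactly. Many test statistics, however, are averages of non-Gaussian observations, and the thresholds of interest lie in the tail, where the normal approximation is least reliable.

Two kinds of correction have been developed. Matsubara [8] used Edgeworth series, and Kuriki and Matsubara [7] carried such expansions to second order for isotropic fields in any dimension, with the threshold held fixed. Rabinowitz and Siegmund [10] instead tilted the distribution exponentially, obtaining a heuristic approximation for the maximum of a smoothed Poisson field; a related change of measure appears in [9]. Chamandy, Worsley, Taylor and Gosselin [5], henceforth CWTG, combined tilting with an Edgeworth expansion to prove a theorem in which the threshold grows with the sample size. Our purpose is to simplify the proof of that theorem. Theirs is the only earlier proof that we know of.

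The setting is that of a *Central Limit random field* (CLRF),

$$Z(t)=\frac1{\sqrt n}\sum_{i=1}^nW^i(t),\qquad t\in\mathbb R^N,\tag{1.1}$$

where the $W^i$ are i.i.d. copies of a centred field $W$ with $C^2$ paths and variance $\sigma^2$. If $Z$ is isotropic and $T$ is sufficiently regular, the expected EC of $\{t\in T:Z(t)\ge u\}$ is $\sum_k\mathcal V_k(T)\rho_{k,n}(u)$. Here $\mathcal V_k$ is an intrinsic volume and $\rho_{k,n}$ is the $k$th *EC density* [2, 14].

1.1. *The integral to be estimated.* Write $\dot Z=(Z_i)$ and $\ddot Z=(Z_{ij})$ for the gradient and Hessian, and let $|_k$ denote restriction to indices at most $k$. Fix $1\le k\le N$ and put

$$\mathbf Z=(Z,\dot Z|_k,\ddot Z|_{k-1})(0)\in\mathbb R^d,\qquad d=1+k(k+1)/2,$$

identifying a symmetric matrix with its entries on and above the diagonal. We write a point of $\mathbb R^d$ as $(z,w,x,h)$, where $w\in\mathbb R^{k-1}$ stands for $\dot Z|_{k-1}$, $x$ for $Z_k$ and $h$ for the Hessian block. If $f_n$ is the continuous density of $\mathbf Z$, then Adler's formula [1] for a stationary field reads

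$$\rho_{k,n}(u)=\int_0^\infty\!\!\int x\det(-h)\,f_n(u,0,x,h)\,dh\,dx.\tag{1.2}$$

For $k=1$ the variables $w$ and $h$ are absent and the determinant is $1$. This is equation (1.5) of CWTG, and it is our starting point as it is theirs.

1.2. *The theorem of CWTG.* Let $K_Z$ be the cumulant generating function of $Z(t)$, and let $\hat\theta_u$ solve $K_Z'(\theta)=u$. Put $\tau_u^2=K_Z''(\hat\theta_u)$ and $I_u=u\hat\theta_u-K_Z(\hat\theta_u)$. With $H_m(x)=\exp\{-\frac12\,d^2/dx^2\}x^m$ the $m$th Hermite polynomial, the *tilted EC density* is

$$\widehat\rho_{k,n}(u)=(2\pi)^{-(k+1)/2}\,\tau_u^{-k}\,e^{-I_u}\,H_{k-1}(\tau_u\hat\theta_u).\tag{1.3}$$

Suppose that $u\sim cn^{1/2-\alpha}$, with $c>0$ and $1/4<\alpha\le1/2$. Theorem 4 of CWTG states that (1.3) approximates $\rho_{k,n}(u)$ with relative error $O(n^{1/2-2\alpha})$. It also states that the error becomes $O(n^{\max(-\alpha,1-4\alpha)})$ when (1.3) is multiplied by the first of the factors

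$$1+\sqrt{\frac\pi2}\,\frac{\hat\theta_u^2}{2}\,\mathbb E[Z^2Z_k],\qquad\exp\Big\{-\frac{\hat\theta_u^4}{8}\sum_{i<k}\mathbb E[Z^2Z_i]^2\Big\},\tag{1.4}$$

and $O(n^{\max(-\alpha,3/2-6\alpha)})$ when it is multiplied by both.

1.3. *A preview.* We shall show that both factors in (1.4) equal $1$ and that (1.3) has relative error $O(n^{-\alpha})$. Each of the three exponents above is at least $-\alpha$, so all three assertions follow at once. One degenerate case needs care. If $\alpha=1/2$ and $H_{k-1}(c/\sigma)=0$, the assertions about relative error are false in general, and we prove the corresponding absolute bound.

The proof in CWTG expands the tilted density about a normal law with the tilted covariance. It then tracks conditional moments, a perturbed Gaussian determinant and a truncated normal mean, and leaves the remainder estimates to a longer version of the paper. We centre the tilted law at its exact mean and compare it with one fixed normal law. Because the tilted gradient has mean zero, the centring changes (1.2) only inside the determinant, where it is easy to control.

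Section 2 proves the one limit theorem that we need. Section 3 computes the tilted mean and a Gaussian integral, and Section 4 combines these to prove the main result. Section 5 treats the $\chi_n^2$ field, and Section 6 contains closing remarks. The Appendix checks that our hypotheses follow from those of CWTG.

**2. A weighted local limit.** Throughout, $Z$ is strictly stationary, its covariance function is $C^4$, and $\mathbb E[\dot Z\dot Z']=I$. The derivatives of $Z$ are then centred, and differentiating the even covariance function at the origin gives the usual relations

$$\mathbb E[ZZ_i]=\mathbb E[Z_iZ_{jl}]=0,\qquad\mathbb E[ZZ_{ij}]=-\delta_{ij},\qquad\mathbb E[Z_{ij}Z_{lm}]=\lambda_{ijlm},\tag{2.1}$$

where $\lambda_{ijlm}$ is symmetric in all four indices.

Let $X=(W,\dot W|_k,\ddot W|_{k-1})(0)$, so that $\mathbf Z$ is the normalized sum of $n$ independent copies of $X$. Put $\psi(\zeta)=\mathbb Ee^{\zeta\cdot X}$ for complex $\zeta$, the dot product being bilinear. We assume:

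- **(R1)** $\mathbb Ee^{r|X|}<\infty$ for some $r>0$.
- **(R2)** $\int_{\mathbb R^d}|\psi(it)|^\nu\,dt<\infty$ for some integer $\nu\ge1$.

By (R2), $f_n$ exists and is bounded and continuous for $n\ge\nu$. In particular $\Sigma=\mathsf{Var}\,X=\mathsf{Var}\,\mathbf Z$ is positive definite; let $\phi$ be the $\mathcal N(0,\Sigma)$ density. By (R1), $L=\log\psi$ is analytic on a complex ball about the origin, with $\nabla L(0)=0$ and $\nabla^2L(0)=\Sigma$. All constants $C$, and those implied by $O(\cdot)$, depend only on the law of $X$ unless $u$ is given as a sequence in $n$.

For small $s\in\mathbb R^d$, tilt the law of $\mathbf Z$ by $e^{\sqrt n\,s\cdot\mathbf Z}$. The tilted mean is $\mu=\sqrt n\,\nabla L(s)$, and the tilted density, centred at that mean, is

$$g(y)=\exp\{\sqrt n\,s\cdot(\mu+y)-nL(s)\}\,f_n(\mu+y).\tag{2.2}$$

The next lemma is a variant of Richter's local limit theorem [11], proved by the classical method of shifting the contour in Fourier inversion (see also [3, 6]).

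LEMMA 1. *There is $\epsilon_0\in(0,r)$ such that, for all large $n$, all $|s|\le\epsilon_0$ and all $y\in\mathbb R^d$,*

$$|g(y)-\phi(y)|\le C(|s|+n^{-1/2})\,e^{-|y|}.$$

PROOF. Let $\zeta=a+i\xi$, with $a,\xi\in\mathbb R^d$ and $|a|\le1$. The Laplace transforms of $g$ and $\phi$ are

$$\tilde g(\zeta)=\int e^{\zeta\cdot y}g(y)\,dy=e^{-\zeta\cdot\mu}\,\frac{\psi(s+\zeta/\sqrt n)^n}{\psi(s)^n},\qquad\tilde\phi(\zeta)=e^{\zeta\cdot\Sigma\zeta/2}.$$

It suffices to show that, uniformly in $a$,

$$\int|\tilde g(a+i\xi)-\tilde\phi(a+i\xi)|\,d\xi\le C(|s|+n^{-1/2}).\tag{2.3}$$

Indeed, Fourier inversion then bounds the continuous function $e^{a\cdot y}|g(y)-\phi(y)|$ by the same quantity, and we may choose $a$ with $a\cdot y=|y|$. If $\kappa>0$ is the least eigenvalue of $\Sigma$, then $|\tilde\phi(\zeta)|\le Ce^{-\kappa|\xi|^2/2}$.

*Low frequencies.* Since $\nabla^2L(v)=\Sigma+O(|v|)$ near the origin, Taylor's formula for $L$ about $s$ gives

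$$\tilde g(\zeta)=\tilde\phi(\zeta)e^{R},\qquad|R|\le C(|s|+|\zeta|/\sqrt n)\,|\zeta|^2,$$

provided that $|s|+|\zeta|/\sqrt n$ is small. Fix $\eta>0$ so small that this holds, with $|R|\le\kappa|\zeta|^2/4$, whenever $|s|\le\eta$, $|\xi|\le\eta\sqrt n$ and $n\ge\eta^{-2}$. In this range $|e^R-1|\le|R|e^{|R|}$ yields

$$|\tilde g(\zeta)-\tilde\phi(\zeta)|\le C(|s|+n^{-1/2})(1+|\xi|)^3e^{-\kappa|\xi|^2/4},$$

whose integral satisfies the bound in (2.3). Taking $\xi=0$ also shows that $\tilde g(a)\le C$.

*High frequencies.* Put $b=s+a/\sqrt n$. Jensen's inequality gives $\psi(b)\ge1$, so

$$|\tilde g(\zeta)|=\tilde g(a)\,\frac{|\psi(b+i\xi/\sqrt n)|^n}{\psi(b)^n}\le C\,|\psi(b+i\xi/\sqrt n)|^n.$$

By (R2), $\psi(it)^\nu$ is the characteristic function of a bounded density $p$, and hence $\sup_{|t|\ge\eta}|\psi(it)|<1$. Moreover,

$$|\psi(b+it)-\psi(it)|\le\mathbb E|e^{b\cdot X}-1|\to0\qquad\text{as }b\to0.$$

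Thus there are $q<1$ and $0<\epsilon_0<\min(\eta,r/4)$ such that $|\psi(b+it)|\le q$ for $|t|\ge\eta$ and $|b|\le2\epsilon_0$. The condition on $b$ is met when $|s|\le\epsilon_0$ and $n$ is large. For such $b$, Plancherel's identity gives

$$\int|\psi(b+it)|^{2\nu}\,dt=(2\pi)^d\int e^{2b\cdot y}p(y)^2\,dy\le(2\pi)^d\,\|p\|_\infty\,\psi(2b)^\nu\le C.$$

Consequently $\int_{|\xi|>\eta\sqrt n}|\tilde g|\,d\xi\le Cn^{d/2}q^{n-2\nu}$. The integral of $|\tilde\phi|$ over the same region is also exponentially small in $n$, and (2.3) follows. □

**3. Two preparatory calculations.** We now apply the tilt to the first coordinate only. Let $e_0=(1,0,\dots,0)\in\mathbb R^d$, so that $K_Z(\theta)=nL(\theta e_0/\sqrt n)$, and set

$$\delta=(1+|u|)/\sqrt n.$$

3.1. *The tilted mean.* Suppose that $F$ is $C^1$ and that $F(Z)$ and $F'(Z)Z_i$ are integrable. Along the $i$th coordinate axis, the increment of $F(Z)$ is the integral of $F'(Z)Z_i$. By stationarity the increment has mean zero and the integrand has constant mean, so Fubini's theorem gives $\mathbb E[F'(Z)Z_i]=0$. In view of (R1) we may take $F'(z)=e^{\theta z}$ with $|\theta|<r\sqrt n$, or $F'(z)=z^2$. Hence

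$$\mathbb E[Z_ie^{\theta Z}]=0,\qquad\mathbb E[Z^2Z_i]=0\qquad(i\le k).\tag{3.1}$$

We claim no novelty for this elementary identity. As we understand it, its Poisson version is already part of the argument of [10]. CWTG observe that the mixed skewness vanishes, exactly or approximately, in their two examples, but retain it in their theorem.

LEMMA 2. *There is $\epsilon>0$ such that, for $|u|\le\epsilon\sqrt n$, the equation $K_Z'(\theta)=u$ has a unique solution $\theta=\hat\theta_u$. The vector $s=\theta e_0/\sqrt n$ satisfies $|s|\le\epsilon_0$, we have $\sigma/2\le\tau_u\le2\sigma$, and*

$$\theta=u/\sigma^2+O(|u|\delta),\qquad\tau_u=\sigma+O(\delta).\tag{3.2}$$

*The corresponding tilted mean is*

$$\mu=(u,0,0,-B),\qquad\text{where }B=\theta I+O(|u|\delta).\tag{3.3}$$

PROOF. The cumulant generating function $\ell$ of $W(0)$ is strictly convex and is smooth near $0$, with $\ell'(0)=0$ and $\ell''(0)=\sigma^2$. The equation to be solved is $\ell'(\theta/\sqrt n)=u/\sqrt n$, and $\tau_u^2=\ell''(\theta/\sqrt n)$. The assertions up to (3.2) therefore follow from the inverse function theorem.

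Next, $\mu=\mathbb E[\mathbf Ze^{\theta Z}]/\mathbb E[e^{\theta Z}]$. Its first coordinate is $K_Z'(\theta)=u$, and its gradient coordinates vanish by (3.1). Finally,

$$\mu=\sqrt n\,\nabla L(s)=\theta\,\Sigma e_0+O(u^2/\sqrt n),$$

and the Hessian block of $\Sigma e_0$ is $-I$ by (2.1). □

3.2. *A Gaussian integral.* For a $(k-1)\times(k-1)$ matrix $A$ and a function $p$ on $\mathbb R^d$, define

$$J(A,p)=\int_0^\infty\!\!\int x\det(A-h)\,p(0,0,x,h)\,dh\,dx.$$

The following is the classical computation behind the Gaussian EC densities ([1]; [2], Chapter 11). We include a proof by differential operators, a technique also used for such determinants in [7].

LEMMA 3. *For every real $\theta$,*

$$J(\theta I,\phi)=(2\pi)^{-(k+1)/2}\,\sigma^{-k}H_{k-1}(\sigma\theta).$$

PROOF. Under $\phi$, by (2.1), the gradient block is standard normal and independent of the other coordinates. Given that the first coordinate is zero, the Hessian block is a centred Gaussian matrix $G$ with

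$$\mathbb E[G_{ij}G_{lm}]=\lambda_{ijlm}-\sigma^{-2}\delta_{ij}\delta_{lm}.$$

Since $\int_0^\infty xe^{-x^2/2}dx=1$, it follows that

$$J(\theta I,\phi)=(2\pi)^{-(k+1)/2}\sigma^{-1}\,\mathbb E\det(\theta I-G).$$

Regard $\det A$ as a polynomial in $(k-1)^2$ free entries, and write $\partial_{ij}=\partial/\partial A_{ij}$. Taking expectations in the finite Taylor expansion $\det(A-G)=\exp\{-\sum G_{ij}\partial_{ij}\}\det A$ gives

$$\mathbb E\det(A-G)=\exp\Big\{-\frac1{2\sigma^2}\Big(\sum_i\partial_{ii}\Big)^2\Big\}\exp\Big\{\frac12\sum_{i,j,l,m}\lambda_{ijlm}\partial_{ij}\partial_{lm}\Big\}\det A.$$

Exchanging $j$ and $m$ reverses the sign of $\partial_{ij}\partial_{lm}\det A$ and preserves $\lambda_{ijlm}$. The second exponential therefore leaves $\det A$ unchanged. Along $A=\theta I$ the operator $\sum_i\partial_{ii}$ acts as $d/d\theta$, so

$$\mathbb E\det(\theta I-G)=\exp\Big\{-\frac1{2\sigma^2}\frac{d^2}{d\theta^2}\Big\}\theta^{k-1}=\sigma^{-(k-1)}H_{k-1}(\sigma\theta).\qquad\square$$

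**4. The tilted EC densities.** It remains to insert the three lemmas into (1.2).

THEOREM 4. *Let $Z$ be a strictly stationary CLRF with $C^4$ covariance function and $\mathbb E[\dot Z\dot Z']=I$. Fix $1\le k\le N$ and assume* (R1) *and* (R2). *Then both factors in* (1.4) *equal $1$, and there are $\epsilon>0$ and $C<\infty$ such that, for all large $n$ and all $|u|\le\epsilon\sqrt n$,*

$$|\rho_{k,n}(u)-\widehat\rho_{k,n}(u)|\le C\,n^{-1/2}(1+|u|)^k\,e^{-I_u}.\tag{4.1}$$

*In particular, let $u\sim cn^{1/2-\alpha}$ with $c>0$ and $0<\alpha\le1/2$, and if $\alpha=1/2$ suppose that $H_{k-1}(c/\sigma)\ne0$. Then*

$$\rho_{k,n}(u)=\widehat\rho_{k,n}(u)\,\{1+O(n^{-\alpha})\}.\tag{4.2}$$

PROOF. The claim about (1.4) follows from (3.1). Take $\theta$, $s$ and $B$ from Lemma 2. By (2.2) and (3.3),

$$f_n(u,0,x,h-B)=e^{-I_u}\,g(0,0,x,h).$$

Translating the Hessian variable in (1.2) thus gives the exact formula

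$$\rho_{k,n}(u)=e^{-I_u}J(B,g).\tag{4.3}$$

Note that $|s|\le C\delta$ and $|\theta|+|B|\le C|u|$. We make three replacements, each at a cost of $O(\delta(1+|u|)^{k-1})$.

First replace $g$ by $\phi$. By Lemma 1,

$$|J(B,g)-J(B,\phi)|\le C\delta\int_0^\infty\!\!\int x\,(1+|u|+|h|)^{k-1}e^{-|(x,h)|}\,dh\,dx\le C\delta(1+|u|)^{k-1}.$$

Next replace $B$ by $\theta I$. The function $J(\cdot,\phi)$ is a fixed polynomial of degree $k-1$, and $B-\theta I=O(|u|\delta)$. The mean value theorem gives the required bound, and Lemma 3 then yields

$$e^{I_u}\rho_{k,n}(u)=(2\pi)^{-(k+1)/2}\sigma^{-k}H_{k-1}(\sigma\theta)+O(\delta(1+|u|)^{k-1}).$$

Finally replace $\sigma$ by $\tau_u$. The main term is a polynomial of degree $k-1$ in $\theta$ whose coefficients are constant multiples of powers of $\sigma$. By (3.2), each coefficient changes by $O(\delta)$. Since $\delta(1+|u|)^{k-1}=n^{-1/2}(1+|u|)^k$, this proves (4.1).

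If $u\sim cn^{1/2-\alpha}$, then $\delta=O(n^{-\alpha})$ and $\tau_u\theta\sim u/\sigma$. Either $u\to\infty$, or $u/\sigma$ tends to a point where $H_{k-1}$ is nonzero. In both cases $|H_{k-1}(\tau_u\theta)|/(1+u)^{k-1}$ is bounded away from zero for large $n$. Dividing (4.1) by $|\widehat\rho_{k,n}(u)|$ gives (4.2). □

REMARK. In the case excluded from (4.2), namely $\alpha=1/2$ and $H_{k-1}(c/\sigma)=0$, the bound (4.1) still gives $\rho_{k,n}(u)=\widehat\rho_{k,n}(u)+O(n^{-1/2})$.

4.1. *Why is there no barrier at $\alpha=1/4$?* CWTG leave the range $\alpha\le1/4$ open in their Section 4.2. They bound the tilted means of the gradient and of a shifted Hessian by $O(n^{1/2-2\alpha})$, and this bound no longer tends to zero there. By (3.1), the first of these means is exactly zero. The second corresponds to $B-\theta I$, which can indeed be large. In (4.3), however, it occurs only inside a polynomial, so what matters is its size relative to $\theta$, and that is $O(n^{-\alpha})$.

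**5. Example: The normalized $\chi_n^2$ field.** The example of Section 6 of CWTG shows that Theorem 4 is sharp in two respects. Let $Y$ be a centred Gaussian field on $\mathbb R^3$ with covariance $e^{-|t|^2/8}$, and put $W=Y^2-1$. Then $\sigma^2=2$ and $\mathbb E[\dot Z\dot Z']=I$.

The vector $X$ is a quadratic function of the nondegenerate Gaussian vector $(Y,\dot Y|_k,\ddot Y|_{k-1})(0)$, so (R1) holds. Up to an additive constant, $t\cdot X$ is a quadratic form in that vector, and its coefficients of $Y^2$, $YY_i$ and $YY_{ij}$ determine $t$. In standardized coordinates the form therefore has an eigenvalue of modulus at least $c_0|t|$, for some $c_0>0$. Hence $|\psi(it)|\le(1+4c_0^2|t|^2)^{-1/4}$, and (R2) holds. The same reasoning applies after any small tilt.

Here $\tau_u\hat\theta_u=u/\sqrt2$. Put $v=1+u/\sqrt n$ and

$$A_k=(2\pi)^{-(k+1)/2}2^{-k/2}e^{-u\sqrt n/2}v^{n/2-k},\qquad c_n=\frac{\sqrt{2\pi}\,e^{-n/2}(n/2)^{(n-1)/2}}{\Gamma(n/2)}=1+O(n^{-1}).$$

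Then $\widehat\rho_{k,n}(u)=A_kH_{k-1}(u/\sqrt2)$. Worsley's exact densities [13], in the normalization of CWTG, are

$$\rho_{1,n}(u)=A_1c_nv^{1/2},\qquad\rho_{3,n}(u)=A_3c_nv^{3/2}\Big(\frac{u^2}2-1+\frac u{2\sqrt n}+\frac1n\Big).$$

For $k=1$ and $u\sim cn^{1/2-\alpha}$ we obtain

$$\rho_{1,n}(u)/\widehat\rho_{1,n}(u)-1\sim\tfrac12cn^{-\alpha},$$

so the rate in (4.2) is attained for every $\alpha$.

For $k=3$ and $u=\sqrt2$ we have $\widehat\rho_{3,n}(u)=0$, whereas $\rho_{3,n}(u)$ is positive and of exact order $n^{-1/2}$. No relative error bound can hold there. The nonvanishing condition in Theorem 4 must therefore also be understood in the statement of CWTG.

**6. Discussion.** The proof uses stationarity for the covariances (2.1) and the identity (3.1), and it uses independence only through the Laplace transform in Lemma 1. Without stationarity the tilted gradient need not be centred, and corrections such as (1.4) may be needed. Our result concerns the EC densities themselves. How closely the expected EC approximates $\mathbb P\{\sup_TZ\ge u\}$ is a separate question, answered for Gaussian fields in [12], which we have not addressed.

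## APPENDIX: COMPARISON OF REGULARITY CONDITIONS

The Appendix of CWTG imposes its distributional conditions on the vector

$$\mathbf W=(W,\ \dot W|_k,\ \sigma\ddot W|_{k-1}+WI/\sigma).$$

This is an invertible linear image of $X$, so (R1) and (R2) hold for one vector exactly when they hold for the other.

Their condition (A.1) has the Bernstein form $\mathbb E|\mathbf W|^j\le\frac12j!\,b^2H^{j-2}$ for all $j\ge2$. Summing the exponential series gives $\mathbb Ee^{r|\mathbf W|}<\infty$ for $r<1/H$, and hence (R1).

Their condition (ii) requires an integrable power of the characteristic function for each member of the tilted family (see [4] for such conditions). Applied to the untilted member, it gives (R2), since the exponent may be increased to an integer.

Their conditions A–F supply the $C^2$ paths and identify the integral (1.2) with the EC density. Our estimates of that integral make no further use of them. Theorem 4 therefore assumes nothing beyond the hypotheses of CWTG, apart from the necessary nonvanishing condition in (4.2).

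## REFERENCES

[1] ADLER, R. J. (1981). *The Geometry of Random Fields.* Wiley, Chichester.

[2] ADLER, R. J. and TAYLOR, J. E. (2007). *Random Fields and Geometry.* Springer, New York.

[3] BOBKOV, S. G., CHISTYAKOV, G. P. and GÖTZE, F. (2023). Richter's local limit theorem, its refinement, and related results. *Lith. Math. J.* **63**.

[4] BARNDORFF-NIELSEN, O. E. and COX, D. R. (1989). *Asymptotic Techniques for Use in Statistics.* Chapman and Hall, London.

[5] CHAMANDY, N., WORSLEY, K. J., TAYLOR, J. and GOSSELIN, F. (2008). Tilted Euler characteristic densities for Central Limit random fields, with application to "bubbles." *Ann. Statist.* **36** 2471–2507. arXiv:0811.0757.

[6] DANIELS, H. E. (1954). Saddlepoint approximations in statistics. *Ann. Math. Statist.* **25** 631–650.

[7] KURIKI, S. and MATSUBARA, T. (2023). Asymptotic expansion of the expected Minkowski functional for isotropic central limit random fields. *Adv. in Appl. Probab.* **55**. arXiv:2011.04953.

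[8] MATSUBARA, T. (2003). Statistics of smoothed cosmic fields in perturbation theory. I. *Astrophys. J.* **584** 1–33.

[9] NARDI, Y., SIEGMUND, D. O. and YAKIR, B. (2008). The distribution of maxima of approximately Gaussian random fields. *Ann. Statist.* **36** 1375–1403.

[10] RABINOWITZ, D. and SIEGMUND, D. (1997). The approximate distribution of the maximum of a smoothed Poisson random field. *Statist. Sinica* **7** 167–180.

[11] RICHTER, W. (1958). Multi-dimensional local limit theorems for large deviations. *Theory Probab. Appl.* **3** 100–106.

[12] TAYLOR, J., TAKEMURA, A. and ADLER, R. J. (2005). Validity of the expected Euler characteristic heuristic. *Ann. Probab.* **33** 1362–1396.

[13] WORSLEY, K. J. (1994). Local maxima and the expected Euler characteristic of excursion sets of $\chi^2$, $F$ and $t$ fields. *Adv. in Appl. Probab.* **26** 13–42.

[14] WORSLEY, K. J. (1995). Boundary corrections for the expected Euler characteristic of excursion sets of random fields, with an application to astrophysics. *Adv. in Appl. Probab.* **27** 943–959.
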